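\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\Br{{\rm Br}}
\def\Gal{{\rm Gal}}
\def\Tr{{\rm Tr}}
\def\HH{{\rm H}}
\def\Gm{{\bf G}_m}
\def\PP{{\bf P}^1}
\def\AA{{\bf A}}
\def\Proof{\noindent{\it Proof.~}}
\def\halm{\hfill$\square$\par\medskip}
\newcommand{\st}[1]{\par\medskip\noindent{\bf #1}~}
\begin{document}
\title{Finiteness of R-equivalence on homogeneous spaces\\ over global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k$ be the function field of a curve over a finite field, and let $H\subset G$ be connected reductive $k$-groups. We prove that $G/H$ has only finitely many R-equivalence classes over $k$, with no restriction on the characteristic. The theorem extends to groups with split unipotent radical and, if $G$ is simply connected, to stabilizers with wound unipotent radical. Each class satisfies weak approximation outside a fixed finite set of places. We also determine the classes when the stabilizer is any subgroup scheme of a torus, and when $G$ is simply connected and $H$ is an inner form of a split group.
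\end{abstract}

\noindent{\bf Introduction.} Let $X$ be a variety over a field $k$. Two points $x,y\in X(k)$ are {\it directly R-equivalent} if there is a rational map $f:\PP_k\dashrightarrow X$, defined at $0$ and $\infty$, with $f(0)=x$ and $f(\infty)=y$. Manin's {\it R-equivalence} is the equivalence relation which this generates. Over a global field, a basic question about a variety with many rational curves is whether the set $X(k)/R$ is finite.

Colliot-Th\'el\`ene and Sansuc [CTS] computed this set for tori and proved that it is finite. Gille [G1] proved finiteness for reductive groups over number fields. For reductive groups over global fields of any characteristic, see Th\v{a}\'ng [T]. Much less is known about a homogeneous space $X=G/H$. In characteristic zero and for connected $H$, Colliot-Th\'el\`ene and Kunyavski\u{\i} [CTK, \S 6] gave a lower bound for the number of classes over certain fields of cohomological dimension~2. Wittenberg's survey, which is concerned with number fields, lists finiteness as an open problem even for connected stabilizers [W, \S 3.2.2]. Over global function fields, Demarche and Harari [DH] have settled the Hasse principle and the approximation problems for $G/H$, with $G$ and $H$ reductive. To our knowledge, the finiteness of R-equivalence on these spaces was not known.

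The main result of this paper, Theorem 4.7, solves the finiteness problem over global function fields. In particular:

\medskip
{\it If $k$ is a global function field and $H\subset G$ are connected reductive $k$-groups, then $(G/H)(k)/R$ is finite.}
\medskip

\noindent Number fields are not treated here, and we obtain the exact number of classes only in the cases of Theorems 3.2 and 5.2.

The case of groups does not suffice, because $G(k)$ usually has infinitely many orbits on $X(k)$. These orbits correspond to $H$-torsors, and two things have to be done. First, a family of $H$-torsors over an open subset of $\PP$ gives a rational curve on $X$ only if the induced family of $G$-torsors is trivial. For families coming from a torus we achieve this by a substitution $t\mapsto ct^m$, which may be inseparable (Theorem 2.2). Second, one has to move an arbitrary $H$-torsor, through such families, into a fixed finite set. We do this in two steps, using maximal tori with prescribed local behaviour and class field theory.

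The study of R-equivalence by extending torsors to the affine line goes back to Gille (see [G1], [G2]). Rational changes of variable were used to kill Brauer classes by Mestre [M], among others. Forcing a maximal torus to have a large Galois group by local conditions is a method of Prasad and Rapinchuk [PR]. The sections are the following.

\medskip
\noindent 1. Some basic facts on algebraic groups in positive characteristic.\\
2. A base change theorem for torsors over the line.\\
3. Stabilizers contained in a torus.\\
4. Connected stabilizers.\\
5. Some applications.\\
6. Remarks and problems.

\medskip
\noindent{\it Notation.} The letter $k$ denotes a global field of characteristic $p>0$, and $F$ a global or local field of characteristic $p$, with separable closure $F_s$. Cohomology is fppf cohomology. Reductive groups are smooth and connected. For a torus $T$, $X_*(T)$ is the Galois lattice of cocharacters. A torus is {\it induced} if it is $R_{L/F}\Gm$ for an \'etale $F$-algebra $L$. If $T$ is a maximal torus of a reductive group, $T^{sc}$ is its inverse image in the simply connected covering of the derived group.

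A group $J$ is {\it of type} (U) if it is an extension of a reductive group $\bar J$ by a smooth connected unipotent group $J^u$. It is {\it of type} (SU) if moreover $J^u$ is split. A group $G$ is {\it quasi-trivial} if it is of type (SU) and $\bar G$ is an extension of an induced torus by a simply connected semisimple group.

If $X=G/H$ and $x,y\in X(F)$, then $H_x$ is the stabilizer of $x$, and
$$\Tr(x,y)=\{g\in G: gx=y\}$$
is the transporter, a right $H_x$-torsor. The base point is $x_0$.

\section{Some basic facts on algebraic groups in positive characteristic}

\st{1.1. Theorem.} {\it Let $G$ be a quasi-trivial $F$-group.}

1) $\HH^1(F,G)=1$.

2) {\it If $G$ is semisimple, then $G(F)/R=1$.}

3) {\it If $F$ is global, then $G$ has weak approximation.}

\medskip
Statement 1) reduces to the semisimple case, which is due to Harder [H] and to Bruhat and Tits [BT]. For isotropic factors, 2) follows from the solution of the Kneser--Tits problem over local and global fields (see [G4]). Anisotropic factors are of type A, by [H] and [BT]. For these, $G(F)/R$ is a reduced Whitehead group [V, \S 18] or a reduced unitary Whitehead group [CM]. Such groups vanish over $F$ by theorems of Nakayama--Matsushima, Wang, and Platonov--Yanchevski\u{\i}. Statement 3) follows from strong approximation [P] in the semisimple case, and then from 1) in general.

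By 1), if $G$ is quasi-trivial, $X=G/H$ and $x\in X(F)$, then $y\mapsto \Tr(x,y)$ induces a bijection
$$G(F)\backslash X(F)\simeq \HH^1(F,H_x).\leqno{(1)}$$

For a reductive group $J$ with a maximal torus $T$, put $\HH^1_{ab}(F,J)=\HH^1(F,T^{sc}\to T)$, with $T$ in degree $0$. There is an exact sequence
$$\HH^1(F,T)\to \HH^1_{ab}(F,J)\to \HH^2(F,T^{sc}).\leqno{(2)}$$

\st{1.2. Theorem.} {\it Let $J$ be a reductive $F$-group.}

1) ([DH, Prop.\ 2.1]) {\it The map $\HH^1(F,J)\to \HH^1_{ab}(F,J)$ is bijective.}

2) {\it If $F$ is local and $J$ splits over an unramified extension, then $J$ has a maximal torus $T$, split by an unramified extension, such that $\HH^1(F,T)\to \HH^1(F,J)$ is surjective.}

3) {\it Let $F=k$, let $\Sigma$ be a finite set of places, and let $T_v\subset J_{k_v}$ be maximal tori for $v\in\Sigma$. There is a maximal $k$-torus of $J$ which is $J(k_v)$-conjugate to $T_v$ for all $v\in \Sigma$.}

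4) ([C, Thm.\ 1.3.3]) {\it Let $F=k$. Only finitely many classes in $\HH^1(k,J)$ are trivial at all places outside a given finite set.}

\medskip
For 2), take an unramified $T$ with $T^{sc}$ anisotropic [DB, \S 2.4]. Then $\HH^2(F,T^{sc})=0$ by Tate--Nakayama duality, and we apply 1) and (2). Statement 3) holds because the variety of maximal tori is smooth and rational [SGA3, XIV, 6.1], and the orbits of $J(k_v)$ on its $k_v$-points are open.

\st{1.3. Theorem.} ([RR]; see also [G2]) {\it A torsor over $\AA^1_F$ under a reductive $F$-group which becomes trivial over $\AA^1_{F_s}$ comes from $F$.}

\st{1.4. Theorem.} 1) ([G3]) {\it Let $K$ be a field of characteristic $p$ with $[K:K^p]\le p$, and let $G$ be a simply connected semisimple $K$-group. Every unipotent subgroup of $G(K)$ lies in the unipotent radical of a parabolic $K$-subgroup.}

2) ([R, Thm.\ 5]) {\it The quotient of a split unipotent group by a smooth closed subgroup is isomorphic to an affine space.}

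\medskip
We also need three lemmas. In the first, a local field is regarded as having one place.

\st{1.5. Lemma.} {\it Let $Z$ be a reductive $F$-group. There are a finite set $\Sigma$ of places of $F$ and an integer $N\ge1$ with the following property. If $F'/F$ is a finite extension, separable or not, whose local degrees above $\Sigma$ are all divisible by $N$, then $Z_{F'}$ is quasi-split.}

\medskip
\Proof The adjoint group of $Z$ is the twist of a quasi-split adjoint group $Z_0$ by a class $z\in \HH^1(F,Z_0)$. Let $T$ be a maximal torus of a Borel subgroup of $Z_0$, and let $\mu=\ker(T^{sc}\to T)$. Both $T$ and $T^{sc}$ are induced; write $T^{sc}=R_{L/F}\Gm$. By 1.1 and Hilbert 90, the maps
$$\HH^1(F',Z_0)\to \HH^2(F',\mu)\to \HH^2(F',T^{sc})=\Br(L\otimes_FF')$$
have trivial kernels. So it suffices to split the image $b\in\Br(L)$ of $z$.

Let $r$ be the order of $b$, put $N=r\cdot[L:F]!$, and let $\Sigma$ consist of the places below those at which $b$ is nonzero. If $F'$ is as in the statement, all local degrees of $L\otimes_FF'$ over $L$ above $\Sigma$ are divisible by $r$. So $b$ becomes zero at every place, and hence becomes zero. \halm

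Let $M$ be an $F$-group of multiplicative type, not necessarily smooth, with splitting field $K$. Choose exact sequences
$$1\to M\to P\to Y\to1,\qquad 1\to S\to Q\to Y\to 1,\leqno{(3)}$$
where $P,Q$ are induced tori, $S$ is a flasque torus, and all groups are split by $K$ (see [CTS]). Putting $E=P\times_YQ$, we get an exact sequence and a connecting map
$$1\to M\to E\to Q\to1,\qquad \delta:Q(F)\to \HH^1(F,M).\leqno{(4)}$$

\st{1.6. Lemma.} 1) {\it The cokernel of $\delta$ is $\HH^1(F,S)$. It is zero if $K/F$ is cyclic.}

2) {\it If ${\cal M}$ is an $M$-torsor over a neighbourhood of $\{0,\infty\}$ in $\PP_F$, then $[{\cal M}_\infty]-[{\cal M}_0]\in\delta(Q(F))$.}

\medskip
\Proof By [CTS, Thm.\ 2 and its corollaries], the image of $Q(F)$ in $Y(F)$ is the R-class of $1$, the quotient is $\HH^1(F,S)$, and this vanishes if $K/F$ is cyclic. The image of $P(F)$ lies in the R-class of $1$, and $\HH^1(F,M)=Y(F)/P(F)$. This proves 1). The $P$-torsor induced by ${\cal M}$ is trivial over the semilocal ring at $\{0,\infty\}$. Over that ring ${\cal M}$ is therefore a pull-back of $P\to Y$, which proves 2). \halm

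\st{1.7. Lemma.} {\it Let $G$ be of type {\rm (SU)}. There is a central extension $G'\to G$ by a torus with $G'$ quasi-trivial. The inverse image of a torus is a torus, and the inverse image of a subgroup of type {\rm (SU)} is of type {\rm (SU)}.}

\medskip
\Proof Pull back a flasque resolution of $\bar G$ [CT, Prop.-D\'ef.\ 3.1]. Only the last assertion needs a proof. A torsor under a torus over an affine space is constant, and a morphism from an affine space to a torus is constant. So a central extension of a split unipotent group by a torus has a unique section preserving the identity, and this section is a homomorphism. Applied to $H^u$, for $H\subset G$ of type (SU), this gives a split unipotent subgroup of the inverse image of $H$. It is normal by uniqueness, and the quotient is reductive. \halm

\section{A base change theorem for torsors over the line}

Let $\theta:\mu_n\to G$ be a homomorphism to a reductive group which factors through a torus. We allow $p\mid n$. The centralizer of $\theta$ is smooth, and its identity component $Z(\theta)$ is reductive [CGP, A.8.10, A.8.12].

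\st{2.1. Lemma.} {\it Let $G$ be a quasi-trivial reductive group over any field $K$, and let $\theta:\mu_n\to G$ factor through a $K$-torus. If $Z(\theta)$ is quasi-split, then $\theta$ extends to a $K$-homomorphism $\Gm\to G$.}

\medskip
\Proof Let $T$ be a maximal $K$-torus of a Borel $K$-subgroup of $Z(\theta)$. It is maximal in $G$, and it contains the image of $\theta$, which is central in $Z(\theta)$. Put $\Lambda=X_*(T)$ and $\Gamma=\Gal(K_s/K)$, and let $\Lambda_0\subset\Lambda$ be the coroot lattice of $G$. By hypothesis $\Lambda/\Lambda_0$ is a permutation lattice.

We regard $\theta$ as an element of $(\Lambda/n\Lambda)^\Gamma$. Invariants modulo $n$ of a permutation lattice lift to invariants. So $\theta$ has a representative $\lambda\in\Lambda$ whose image in $\Lambda/\Lambda_0$ is invariant. Put $\xi=\lambda/n$. Then $\xi-\sigma\xi\in\Lambda_0$ for all $\sigma\in\Gamma$. Write $\xi=\xi'+\xi''$, where $\xi'\in\Lambda_0\otimes{\bf R}$ and all roots vanish on $\xi''$. Then $\xi''$ is invariant, and $\xi'-\sigma\xi'\in\Lambda_0$. Hence the affine action
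$$\sigma*\eta=\xi'+\sigma(\eta-\xi')$$
of $\Gamma$ on $\Lambda_0\otimes{\bf R}$ preserves $\Lambda_0$ and permutes the hyperplanes $\alpha=j$, where $\alpha$ is a root and $j\in{\bf Z}$.

The hyperplanes through $\xi'$ belong to the roots with $\alpha(\lambda)\equiv0$ mod $n$, that is, to the roots of $Z(\theta)$. Let $\rho$ be the sum of the positive coroots of $Z(\theta)$. It is invariant, since the Borel subgroup is defined over $K$. For small $\varepsilon>0$, the point $\xi'+\varepsilon\rho$ is fixed by the affine action and lies on no hyperplane. The alcove containing it is therefore stable.

A closed alcove is a strict fundamental domain for the affine Weyl group, and $\Lambda_0$ is the orbit of $0$. So our closed alcove contains exactly one point $q\in\Lambda_0$, and this point is fixed. This means that $\xi'-q$ is invariant for the linear action. Thus $\lambda-nq=n(\xi'-q)+n\xi''$ is an invariant cocharacter which extends $\theta$. \halm

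Call an open subset $U\subset\PP_F$ {\it admissible} if it contains $0$ and $\infty$ and the points of $\PP_F\setminus U$ have residue fields separable over $F$.

\st{2.2. Theorem.} {\it Let $G$ be a quasi-trivial $F$-group, $T\subset G$ a torus, and ${\cal T}$ a $T$-torsor over an admissible open set $U$. There are $c\in F^*$ and $m\ge1$ such that, for $\varphi(t)=ct^m$, the $G$-torsor induced by $\varphi^*{\cal T}$ is trivial over $\varphi^{-1}(U)\setminus\{1\}$.}

\medskip
\Proof Torsors under split unipotent groups over affine schemes are trivial. So we may assume that $G$ is reductive.

\medskip
{\it Step 1. The local form of ${\cal T}$.} Let $u$ be the coordinate on $\PP$. Let $y$ be a point outside $U$ and $F_y$ its residue field. We also write $y\in F_y^*$ for the value of $u$. As $F_y/F$ is separable, the completed local ring at $y$ is the $F$-algebra $F_y[[s]]$, where $s=u-y$.

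Let $F'/F_y$ be a Galois extension splitting $T$, with group $\Delta$ of order $n$. The $\Delta$-module $T(F'((s)))$ is the product of $T(F')$, $X_*(T)$ and $X_*(T)\otimes(1+sF'[[s]])$, and the last factor is cohomologically trivial. So over $F_y((s))$ the torsor ${\cal T}$ is given by a cocycle $\gamma_\sigma\cdot\chi_\sigma(s)$, where $\gamma$ and $\chi$ are cocycles with values in $T(F')$ and $X_*(T)$.

Write $n\chi_\sigma=\lambda-\sigma\lambda$ with $\lambda\in X_*(T)$. The restriction $\theta$ of $\lambda$ to $\mu_n$ is defined over $F_y$. Consider the push-forward by $\theta$ of the Kummer torsor $r^n=s$. Over $F'((s))$ it has the section $(r,\lambda(r)^{-1})$, whose cocycle is $(\lambda-\sigma\lambda)(r)=\chi_\sigma(s)$. Therefore
$$[{\cal T}]=[\gamma]+\theta_*(s)\quad\hbox{in }\HH^1(F_y((s)),T).\leqno{(5)}$$
Let $G_y$ be the inner twist of $G_{F_y}$ by $\gamma$. It is quasi-trivial and contains $T_{F_y}$. Let $Z_y=Z(\theta)\subset G_y$. Lemma 1.5, applied to $Z_y$, gives a finite set $\Sigma_y$ of places of $F_y$ and an integer $N$. We take the same $N$ for all $y$.

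\medskip
{\it Step 2. The choice of $\varphi$.} Identify places with normalized valuations. Choose $c\in F^*$ such that $w(y/c)\ne0$ for all $y$ and all $w\in\Sigma_y$. Any $c$ with large valuation at the places below will do. Choose $m\ge1$ divisible by all the integers $N\,w(y/c)$.

Let $z$ be a point of $\varphi^{-1}(y)$, with residue field $F_z$. Then $z^m=y/c$ in $F_z$. If $w'$ is a place of $F_z$ above $w\in\Sigma_y$, with ramification index $e$, then
$$m\,w'(z)=e\,w(y/c).$$
So $N$ divides $e$, and $Z_y$ is quasi-split over $F_z$.

\medskip
{\it Step 3. Extension to $\PP$.} Let ${\cal O}_z$ be the completed local ring at $z$, and $K_z$ its field of fractions. Through $\varphi$, the ring ${\cal O}_z$ is an $F_y[[s]]$-algebra. The variety of Borel subgroups of $Z_y$ is smooth over $F_y$ and has an $F_z$-point. By Hensel's lemma it has an ${\cal O}_z$-point; this does not require $F_z/F_y$ to be separable. Thus $Z_y$ is quasi-split over $K_z$.

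By Lemma 2.1, $\theta:\mu_n\to G_y$ factors through $\Gm$ over $K_z$. So $\theta_*(s)$ is trivial in $\HH^1(K_z,G_y)$. By (5), the $G$-torsor ${\cal G}$ induced by $\varphi^*{\cal T}$ is given over $K_z$ by $\gamma$. Since $\HH^1(F_y,G)=1$, it is trivial over $K_z$. Patching with trivial torsors over the rings ${\cal O}_z$, we extend ${\cal G}$ to $\PP_F$.

\medskip
{\it Step 4. Triviality.} Over $F_s$ the torus $T$ is split, so ${\cal G}_{F_s}$ is generically trivial. By the valuative criterion it reduces to a Borel subgroup. It is therefore trivial on the affine line $\PP_{F_s}\setminus\{1\}$. By Theorems 1.3 and 1.1, ${\cal G}$ is trivial on $\PP_F\setminus\{1\}$. \halm

For an induced torus $Q=R_{L/F}\Gm$ and $a\in Q(F)=L^*$, put
$$a(u)=\frac{1+au}{1+u}.\leqno{(6)}$$
Since $L$ is \'etale, this is a morphism to $Q$ from an admissible open set. We have $a(0)=1$ and $a(\infty)=a$.

\st{2.3. Corollary.} {\it If $G$ is quasi-trivial, any two points of $G(F)$ are directly R-equivalent.}

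\medskip
\Proof In a group, paths can be multiplied, so R-equivalence and direct R-equivalence agree. As a variety, $G$ is the product of $\bar G$ and an affine space. So let $G$ be reductive, with derived group $G_1$ and $Q=G/G_1$. Let $g\in G(F)$ have image $a\in Q(F)$.

The $G_1$-torsor $G\to Q$ is induced by $T\to Q$, for a maximal torus $T$ of $G$. Pull it back by (6) and apply Theorem 2.2 to the torus $T\cap G_1$ of $G_1$. We obtain a lift $h(t)$ of $a(\varphi(t))$ to $G$, defined at $0$ and $\infty$. Then $h(0)\in G_1(F)$ and $h(\infty)\in gG_1(F)$. By 1.1, 2), $g$ is R-equivalent to $1$. \halm

\section{Stabilizers contained in a torus}

\st{3.1. Proposition.} {\it Let $G$ be quasi-trivial, $H$ a closed subgroup scheme, $X=G/H$ and $x,y,y'\in X(F)$. Let $J\subset H_x$ be a subgroup scheme and ${\cal J}$ a $J$-torsor over an open set $U\subset\PP_F$ containing $0$ and $\infty$. Suppose that $\Tr(x,y)$ and $\Tr(x,y')$ are induced by ${\cal J}_0$ and ${\cal J}_\infty$. Then $y$ and $y'$ are directly R-equivalent in each of the following cases:}

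a) {\it the $G$-torsor induced by ${\cal J}$ is trivial;}

b) {\it $U$ is admissible and $J$ is contained in a torus of $G$.}

\medskip
\Proof In case a) there is a $J$-equivariant morphism $h:{\cal J}\to G$. The map $e\mapsto h(e)x$ descends to $f:U\to X$, and $\Tr(x,f(t))$ is induced by ${\cal J}_t$. By (1), $y=g_0f(0)$ and $y'=g_\infty f(\infty)$ for some $g_0,g_\infty\in G(F)$. Join $g_0$ to $g_\infty$ by a path $g(t)$, using Corollary 2.3. Then $g(t)f(t)$ joins $y$ to $y'$.

Case b) reduces to a) by Theorem 2.2, because $\varphi$ fixes $0$ and $\infty$. \halm

\st{3.2. Theorem.} {\it Let $G$ be an $F$-group of type {\rm (SU)}, let $H$ be a closed subgroup scheme of a torus of $G$, and let $X=G/H$. Let $M$ be the inverse image of $H$ in the group $G'$ of Lemma 1.7, and let $S$ be the flasque torus attached to $M$ in {\rm (3)}. Then}
$$X(F)/R\simeq \HH^1(F,S),$$
{\it and R-equivalent points are directly R-equivalent. If $F=k$, this set is finite, and the nonempty fibres of $X(k)/R\to\prod_vX(k_v)/R$ are the cosets of}
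$$\ker\Big(\HH^1(k,S)\to\prod_v\HH^1(k_v,S)\Big).$$

\Proof We have $X=G'/M$. By (1) and Lemma 1.6, the map $y\mapsto\Tr(x_0,y)$ induces a surjection from $X(F)/R$ onto $\HH^1(F,M)/\delta(Q(F))=\HH^1(F,S)$.

Suppose that the classes of $y'$ and $y$ in $\HH^1(F,M)$ differ by $\delta(a)$. Pull back $E\to Q$ by (6) and add the constant torsor $\Tr(x_0,y)$. The resulting $M$-torsor satisfies the hypotheses of 3.1, b). So $y$ and $y'$ are directly R-equivalent.

The bijection is compatible with passage to completions, and $\HH^1(k,S)$ is finite by [CTS, Thm.\ 1]. \halm

\section{Connected stabilizers}

Until Theorem 4.7, $G$ is a quasi-trivial group, $H$ is a closed subgroup of type (U), and $X=G/H$.

\st{4.1.} For $x\in X(F)$, the stabilizer $H_x$ is an inner twist of $H$, so it is of type (U). For $y\in X(F)$, let
$$[x,y]\in \HH^1(F,\bar H_x)$$
be the class of $\Tr(x,y)/H_x^u$. We write $x\approx y$ if this class is trivial. Then $[x,y]=[x,y']$ if and only if $y\approx y'$. Thus $\approx$ is an equivalence relation, whose classes are distinguished by the invariant $[x_0,y]\in \HH^1(F,\bar H)$.

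\st{4.2. Proposition.} {\it If $x\approx y$, then $x$ and $y$ are R-equivalent.}

\medskip
\Proof The torsor $\Tr(x,y)$ is induced by a torsor under $J=H_x^u$. Embed $J$ in a group $V$ of upper unitriangular matrices. Every $J$-torsor over $F$ is a fibre of $V\to V/J$, and $V/J$ is an affine space by 1.4, 2). So there is a $J$-torsor ${\cal J}$ over $\PP_F\setminus\{1\}\simeq\AA^1_F$ such that ${\cal J}_0$ is trivial and ${\cal J}_\infty$ induces $\Tr(x,y)$.

The image of $J$ in $\bar G$ lies in the derived group. We have $[F_s:F_s^p]=p$, and $J(F_s)$ is dense in $J$. By 1.4, 1), over $F_s$ this image lies in a split unipotent subgroup. Hence the $\bar G$-torsor induced by ${\cal J}$ is trivial over $\AA^1_{F_s}$. It is trivial over $\AA^1_F$ by 1.3 and 1.1, and so is the induced $G$-torsor. Now apply 3.1, a). \halm

For a torus $T\subset\bar H_x$ we use the sequence (4) with $M=T$. We write $\delta(a)$ also for the image of this class in $\HH^1(F,\bar H_x)$.

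\st{4.3. Lemma.} {\it Let $x\in X(F)$, let $T\subset \bar H_x$ be a torus, and let $a\in Q(F)$. There is a point $x'\in X(F)$, R-equivalent to $x$, with $[x,x']=\delta(a)$.}

\medskip
\Proof A maximal $F$-torus of the inverse image of $T$ in $H_x$ maps isomorphically onto $T$. So we may regard $T$ as a subgroup of $H_x$. By (1) there is a point $x'$ such that $\Tr(x,x')$ is induced by the fibre $E_a$. Apply 3.1, b) to the pull-back of $E\to Q$ by (6). \halm

From now on the base field is $k$. Let $\Sigma_0$ be the finite set of places $v$ such that $\bar H$ does not split over the maximal unramified extension of $k_v$. Torsors under reductive groups over that extension are trivial, by Steinberg's theorem [BS, 8.6]. Hence, for $v\notin\Sigma_0$, every $\bar H_x$ splits over an unramified extension of $k_v$.

\st{4.4. Lemma.} {\it Let $\Sigma$ be a finite set of places disjoint from $\Sigma_0$. Let $x\in X(k)$, and let $y_v\in X(k_v)$ for $v\in\Sigma$. There is a point $x'\in X(k)$, R-equivalent to $x$, such that $x'\approx y_v$ over $k_v$ for all $v\in\Sigma$.}

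\medskip
\Proof By 1.2, 2) and 3), there is a maximal torus $T\subset\bar H_x$ such that, for all $v\in\Sigma$, $T$ is unramified at $v$ and $[x,y_v]$ comes from $\HH^1(k_v,T)$. By 1.6, 1), we have $[x,y_v]=\delta(b_v)$ with $b_v\in Q(k_v)$. The kernel of $\delta:Q(k_v)\to \HH^1(k_v,T)$ is open, because $E\to Q$ is smooth. Choose $a\in Q(k)$ close to every $b_v$ and apply Lemma 4.3. \halm

This lemma gives no control at the places outside $\Sigma$. To obtain such control we need tori with many Frobenius elements.

\st{4.5. Types of maximal tori.} Fix a maximal $k$-torus $T_0$ of $\bar H$, with absolute Weyl group $W$. Let $\widetilde W$ be the finite group of automorphisms of $X_*(T_0)$ generated by $W$ and the image of $\Gal(k_s/k)$.

Let $F$ be $k$ or a completion of $k$, let $x\in X(F)$, and let $T$ be a maximal $F$-torus of $\bar H_x$. Choose $g\in\Tr(x_0,x)(F_s)$ such that conjugation by $g$ carries $T_0$ to $T$. For $\sigma\in\Gal(F_s/F)$, the element $g^{-1}\sigma(g)$ lies in $H(F_s)$, and its image in $\bar H$ normalizes $T_0$. So, transported to $X_*(T_0)$, the Galois action on $X_*(T)$ is a homomorphism
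$$\rho_T:\Gal(F_s/F)\to\widetilde W,$$
well defined up to conjugacy. Note that $\widetilde W$ does not depend on $x$. If $F=k_v$ and $T$ is unramified, the {\it type} of $T$ is the conjugacy class of the image of Frobenius.

Call a place $v$ {\it good} if $(\bar H,T_0)$ extends to a reductive group with a maximal torus over the ring of integers of $k_v$. Almost all places are good, and good places lie outside $\Sigma_0$. Suppose that $v$ is good and that Frobenius acts on $X_*(T_0)$ by $w_0$. By Lang's theorem, for every $w\in Ww_0$ the special fibre has a maximal torus on which Frobenius acts by $w$. This torus lifts, since the scheme of maximal tori is smooth. So $\bar H_{k_v}$ has an unramified maximal torus of type $w$.

By Chebotarev's theorem we can therefore fix a finite set $\Sigma_1$ of good places, and unramified maximal tori $T_v\subset\bar H_{k_v}$ for $v\in\Sigma_1$, {\it whose types exhaust the conjugacy classes of $\widetilde W$.} Such a set can be found outside any given finite set of places.

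\st{4.6. Lemma.} {\it Let $K/k$ be a finite Galois extension. Let $\Sigma_1$ and $\Sigma_2$ be disjoint finite sets of places, with $\Sigma_2$ containing those ramified in $K$. Assume that every element of $\Gal(K/k)$ is the Frobenius element of a place above $\Sigma_1$. Let $Q$ be an induced torus split by $K$, and let $b_v\in Q(k_v)$ for $v\in\Sigma_2$.

Then there is an element $a\in Q(k)$, arbitrarily close to $b_v$ for $v\in\Sigma_2$, which is a unit at every place outside $\Sigma_1\cup\Sigma_2$ that does not split completely in $K$.}

\medskip
\Proof We may assume that $Q=R_{L/k}\Gm$ for a subfield $L\subset K$. Put $L_v=L\otimes_kk_v$. Let $\Sigma_s$ be the set of places outside $\Sigma_2$ which split completely in $K$. Fix open subgroups ${\cal U}_v\subset L_v^*$ for $v\in\Sigma_2$. Let ${\cal U}$ be the group of id\`eles of $L$ which lie in ${\cal U}_v$ for $v\in\Sigma_2$, are arbitrary above $\Sigma_1\cup\Sigma_s$, and are units elsewhere. It suffices to show that $L^*{\cal U}$ is the whole id\`ele group.

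This subgroup is open and contains an id\`ele of nonzero degree, so it has finite index. By class field theory it defines a finite abelian extension $L'/L$, in which all places above $\Sigma_1\cup\Sigma_s$ split completely. Thus almost all places of $k$ which split completely in $K$ do so in $L'$. By Chebotarev's theorem, $L'\subset K$.

Every element of $\Gal(K/L)$ lies in the decomposition group over $L$ of a place above $\Sigma_1$. It therefore acts trivially on $L'$. Hence $L'=L$. \halm

We can now prove the main result.

\st{4.7. Theorem.} {\it Let $k$ be a global function field, $G$ a smooth connected affine $k$-group, $H$ a smooth connected closed subgroup, and $X=G/H$. Assume one of the following:}

a) {\it $G$ and $H$ are of type {\rm (SU)}; for example, they are reductive;}

b) {\it $G$ is quasi-trivial and $H$ is of type {\rm (U)}.}

\noindent{\it Then $X(k)/R$ is finite. In case {\rm b)}, with $\Sigma_0$ as above and $\Sigma_1$ as in 4.5, every class contains a point $y$ such that $[x_0,y]$ is trivial at all places outside $\Sigma_0\cup\Sigma_1$.}

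\medskip
\Proof By Lemma 1.7, a) reduces to b). By 1.2, 4) and Proposition 4.2, finiteness follows from the last assertion. So let $x\in X(k)$.

\medskip
{\it Step 1.} By Lemma 4.4 we may replace $x$ by an R-equivalent point and assume that $x\approx x_0$ over $k_v$ for all $v\in\Sigma_1$. For such $v$, a $k_v$-point of $\Tr(x_0,x)/H^u$ gives an isomorphism $\bar H_{k_v}\simeq(\bar H_x)_{k_v}$ which preserves the types of maximal tori. We use it to regard the tori $T_v$ of 4.5 as subgroups of $(\bar H_x)_{k_v}$.

Let $\Sigma'$ be the set of places outside $\Sigma_0$ at which $[x,x_0]$ is nontrivial. It is disjoint from $\Sigma_1$. It is finite by Lang's theorem, since $\bar H_x$ is connected.

\medskip
{\it Step 2.} By 1.2, 3), choose a maximal $k$-torus $T\subset\bar H_x$ which is conjugate to $T_v$ for $v\in\Sigma_1$, and which is as in 1.2, 2) for $v\in\Sigma'$. Let $K$ be its splitting field.

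The image of $\rho_T$ meets every conjugacy class of $\widetilde W$. A finite group is not the union of the conjugates of a proper subgroup, so $\Gal(K/k)\simeq\widetilde W$. Consequently every element of $\Gal(K/k)$ is the Frobenius element of a place above $\Sigma_1$.

Let $\Sigma_2$ be the union of $\Sigma'$ and the set of places ramified in $K$. It is disjoint from $\Sigma_1$. Take the sequence (4) for $T$, with all tori split by $K$. For $v\in\Sigma'$, choose $b_v\in Q(k_v)$ with $\delta(b_v)=[x,x_0]$, as in the proof of Lemma 4.4. For $v\in\Sigma_2\setminus\Sigma'$, put $b_v=1$. Let $a\in Q(k)$ be given by Lemma 4.6, so close to the $b_v$ that $\delta(a)=\delta(b_v)$ in $\HH^1(k_v,T)$ for all $v\in\Sigma_2$.

\medskip
{\it Step 3.} We claim that $\delta(a)=0$ in $\HH^1(k_v,T)$ for all $v\notin\Sigma_1\cup\Sigma'$. If $v\in\Sigma_2$, this holds because $b_v=1$. If $v$ splits completely in $K$, then $\HH^1(k_v,T)=0$. At any other place $v$, the extension $K$ is unramified and $a$ is a unit. Then (4) extends to an exact sequence of tori over the ring of integers of $k_v$, and $a$ lifts to $E(k_v)$ by Lang's theorem and Hensel's lemma. This proves the claim.

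By Lemma 4.3 there is a point $y$, R-equivalent to $x$, with $[x,y]=\delta(a)$. For $v\in\Sigma'$ we have $[x,y]=[x,x_0]$ over $k_v$, so $y\approx x_0$ over $k_v$. For $v\notin\Sigma_0\cup\Sigma_1\cup\Sigma'$ we have $y\approx x\approx x_0$ over $k_v$. Thus $[x_0,y]$ is trivial outside $\Sigma_0\cup\Sigma_1$. \halm

\section{Some applications}

\st{5.1. Theorem.} {\it Let $X$ be as in Theorem 4.7. There is a finite set $\Sigma_0$ of places, which in case {\rm b)} is the one defined in Section 4, such that:}

1) {\it for $v\notin\Sigma_0$, the set $X(k_v)/R$ has one element;}

2) {\it for every finite set $\Sigma$ disjoint from $\Sigma_0$, each R-class of $X(k)$ is dense in $\prod_{v\in\Sigma}X(k_v)$.}

\medskip
\Proof By Lemma 1.7 we may assume that we are in case b).

1) Let $x,y\in X(k_v)$. By 1.2, 2) and 1.6, 1), we have $[x,y]=\delta(a)$ for a suitable torus. Apply Lemma 4.3 and Proposition 4.2 over $k_v$.

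2) Let $(y_v)\in\prod_{v\in\Sigma}X(k_v)$. By Lemma 4.4 the given class contains a point $x$ with $x\approx y_v$ for all $v\in\Sigma$. In the notation of the proof of 4.2, $\Tr(x,y_v)$ is induced by the fibre of $V\to V/J$ at a $k_v$-point $d_v$. This morphism is smooth and $V/J$ is an affine space. So there is a $k$-point $d$ of $V/J$ which lies in $V(k_v)d_v$ for all $v\in\Sigma$.

By (1), choose $x'\in X(k)$ such that $\Tr(x,x')$ is induced by the fibre at $d$. Then $x'\approx x$, and $y_v\in G(k_v)x'$ for all $v\in\Sigma$. The orbit $G(k)x'$ lies in the class of $x$, by 4.2 and 2.3. Its closure contains $(y_v)$, by 1.1, 3). \halm

\st{5.2. Theorem.} {\it Let $G$ be quasi-trivial, and let $H\subset G$ be of type {\rm (U)}. If $\bar H$ is an inner form of a split group, then all $k$-points of $G/H$ are R-equivalent.}

\medskip
\Proof Here $\Sigma_0$ is empty and $\widetilde W=W$. By Theorem 4.7 it suffices to treat a point $y$ such that $\eta=[x_0,y]$ is trivial outside $\Sigma_1$. The Galois action on $\pi_1(\bar H)=X_*(T_0)/X_*(T_0^{sc})$ is trivial. If its torsion subgroup is $\bigoplus_i{\bf Z}/n_i$, then
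$$\HH^1_{ab}(L,\bar H)\simeq\bigoplus_i\Br(L)[n_i]\leqno{(7)}$$
for all extensions $L/k$, compatibly with restriction and corestriction.

Let $w\in W$ be a Coxeter element. By 4.5 and 1.2, 3), choose a maximal torus $T\subset \bar H$ which is unramified of type $w$ at every place of $\Sigma_1$, and which takes all types at some further good places. Its splitting field $K$ has Galois group $W$. Let $L$ be the fixed field of $w$. Above each $v\in\Sigma_1$ there is a place $v'$ of $L$ with $L_{v'}=k_v$.

By (7) and the description of the Brauer group of a global field, there is a class $\eta_L\in \HH^1_{ab}(L,\bar H)$ which has at $v'$ the invariants of $\eta$ at $v$, and which is zero at all other places. Its corestriction is $\eta$.

The torus $T^{sc}$ is anisotropic over each $L_{v'}$, so $\HH^2(L_{v'},T^{sc})=0$. Hence the image of $\eta_L$ in $\HH^2(L,T^{sc})$ is everywhere locally zero. By Poitou--Tate duality, the group of such classes is dual to the group of locally trivial classes in $\HH^1(L,X^*(T^{sc}))$. The latter vanishes because $K/L$ is cyclic. By (2), $\eta_L$ comes from $\HH^1(L,T)$.

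By 1.6, 1), $\eta_L$ is then the image of $\delta(a)$ for some $a\in Q(L)$. Taking corestrictions and using 1.2, 1), we get $\eta=\delta(N_{L/k}a)$. By 4.3 and 4.2, $y$ is R-equivalent to $x_0$. \halm

\st{5.3. Corollary.} {\it The following varieties have finitely many R-classes over $k$:}

1) {\it the quotients $G/H$, where $H\subset G$ are arbitrary smooth connected affine groups over the field of constants of $k$;}

2) {\it the conjugacy class of a semisimple element of $G(k)$, for any simply connected semisimple $k$-group $G$.}

\medskip
\Proof Over a perfect field every smooth connected affine group is of type (SU). In 2) the stabilizer is smooth, and it is connected and reductive by Steinberg's theorem. \halm

\section{Remarks and problems}

\st{6.1.} We have worked on $X$ itself, so no resolution of singularities is needed. Theorem 4.7 implies that $X(k)$ meets only finitely many R-classes of any compactification of $X$. We make no assertion about classes contained in the boundary.

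\st{6.2.} Let $G$ be quasi-trivial and $H$ of type (U). Let $S$ be the flasque torus attached by (3) to the largest quotient torus of $H$. Lemma 1.6 gives a map
$$X(k)/R\to \HH^1(k,S).$$
It is bijective if $H$ is a torus (Theorem 3.2), and if $\bar H$ is an inner form of a split group (Theorem 5.2). The following is the function field form of the problem discussed in [CTK, \S 6].

\st{Problem 1.} {\it Is this map always bijective?}

\medskip
Our argument does not decide this. In particular, at a place of $\Sigma_0$ a maximal torus need not be split by a cyclic extension, and Lemma 1.6 no longer allows us to change the local torsor at will.

\st{6.3.} Over an imperfect field, the geometric unipotent radical of a smooth connected group need not descend to the ground field. This happens for pseudo-reductive groups which are not reductive, and such stabilizers are not covered by Theorem 4.7.

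\st{Problem 2.} {\it Is $(G/H)(k)/R$ finite for all smooth connected affine $k$-groups $H\subset G$?}

\end{document}
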